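# Observability of $B^0\to\mu\mu$ with the upgraded CMS tracker: a cube law for false vertices

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive how the combinatorial background to $B^0_{(s)}\to\mu\mu$ depends on the vertex resolution. If the impact-parameter errors shrink by a factor $\lambda$, any selection symmetric in the vertex residuals can be rescaled to keep its signal while its background falls as $\lambda^3$. We prove an explicit bound on the correction, uniform over a large class of backgrounds. The law allows published CMS yields to be carried over to the Phase-2 tracker without simulation. For $\lambda=0.6$, the luminosity needed for a $5\sigma$ observation of $B^0\to\mu\mu$ falls from about 1200 to about 630 fb$^{-1}$, or to 830 fb$^{-1}$ if pile-up doubles the combinatorial background. These luminosities are projections and depend on the assumed detector performance.

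## 1 Introduction

This note improves the expected sensitivity of CMS to the rarer of the two decays $B^0_{(s)}\to\mu\mu$. Nikitenko, Starodumov and Stepanov [1] predicted a $6.3\sigma$ signal for $B^0_s\to\mu\mu$ with 130 fb$^{-1}$, and about one $B^0\to\mu\mu$ event per 10 fb$^{-1}$. They also found that moving the pixel layers outwards cost a factor 1.8 in signal at equal rejection. No simulated background survived their vertex cuts, so they could not determine how the background depends on the resolution.

The $B^0_s$ decay has since been observed [2, 3], and the open case is the $B^0$, whose Standard Model branching ratio is $(1.03\pm0.05)\times10^{-10}$ [4]. The present position is as follows:

- CMS expects a relative error of about 65% with 140 fb$^{-1}$ [3].
- LHCb has reported $3.2\sigma$ evidence [5].
- The dedicated CMS Phase-2 study projects $6.3$–$8.3\sigma$ with 3000 fb$^{-1}$, relying on the better mass resolution [6].
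- The latest joint projection gives an error of $0.12\times10^{-10}$ for both CMS and LHCb. It states that the CMS upgrade is not entirely accounted for, and assumes that the upgrade at least compensates for pile-up [7].

We calculate the benefit of the better vertex resolution. Counting one power of resolution per constraint is an old idea, familiar from accidental backgrounds to $\mu\to e\gamma$ [8]. That counting needs a flat background, whereas muon impact parameters have a singular, steeply falling distribution, which a classifier distorts further. What is added here is:

- a rule for transferring an existing selection to a better tracker;
- a non-asymptotic bound on the resulting background, which needs no production spectra or lifetimes;
- the corresponding gain in $B^0\to\mu\mu$ sensitivity.

No simulation was run. All numbers follow from the formulas and cited inputs.

## 2 Event model

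### 2.1 Kinematics of signal and background

Let $y_i\in\mathbb R^2$ be the true impact vector of muon $i$ with respect to the primary vertex, and let $y=(y_1,y_2)$. All other properties of the candidate, such as momenta and isolation, are denoted by $\omega$.

For the signal, $y$ equals the flight length times a known vector $a=(a_1,a_2)$. Here $a_i$ is the component of the dimuon direction perpendicular to muon $i$. The flight length is exponential with mean $\ell_0(\omega)$.

For the combinatorial background we assume that, at each $\omega$, the distribution of $y$ is a mixture of Gaussians with means $m=(m_1,m_2)$ and covariances $T$ such that

$$T=\mathrm{diag}(\tau_1^2,\tau_1^2,\tau_2^2,\tau_2^2),\qquad |m_i|\le\alpha\tau_i .\tag{1}$$

The number $\alpha\ge0$ is fixed. The mixing distribution is arbitrary and may depend on $\omega$, so isolation and vertex cuts need not factorise.

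To see why this class is natural, note that an impact vector is proportional to the parent's decay time. If that time is exponential and the azimuth is uniform, the density is proportional to $e^{-k|y_i|}/|y_i|$ for some $k$. This is a Gaussian scale mixture (compare [9]), because

$$\frac{e^{-kr}}{r}=\frac2{\sqrt\pi}\int_0^\infty e^{-r^2u^2-k^2/4u^2}\,du .$$

Thus $\alpha=0$ covers any mixture of beauty, charm and prompt muons with independent decay times and independent uniform azimuths, whatever their spectra. Taking $\alpha>0$ allows preferred azimuths, such as gluon splitting or isolation cuts may produce.

### 2.2 Description of the CMS detector

In the reference detector the measured vector $x$ is $y$ plus an independent Gaussian error. Its $4\times4$ covariance $V(\omega)$ includes the primary-vertex error. We write $\sigma_-^2$ and $\sigma_+^2$ for the extreme eigenvalues of $V$, set $g=\sigma_+/\sigma_-$, and let $V_{ii}$ be the block of muon $i$.

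In the upgraded detector the covariance is $\lambda^2V$ with $0<\lambda<1$, and we put $\delta=1-\lambda^2$. Any covariance $V'\le\lambda^2V$ reduces to this case by adding random noise. The distribution of $(y,\omega)$ is taken to be the same in both detectors. An allowance for pile-up is made in Section 3.4.

For the Phase-1 tracker, CMS quotes a transverse impact-parameter resolution of 20–75 µm for $1<p_T<10$ GeV [3]. For Phase-2 it expects less than 10 µm for central 10 GeV muons [10]. This suggests $\lambda\approx0.5$, but the longitudinal and primary-vertex errors may improve less. We use $\lambda=0.6$ as a benchmark and also consider 0.5 and 0.75.

## 3 Event selections

### 3.1 Vertex variables

Fitting the signal hypothesis gives a flight length $\ell$ and a residual $\rho=(\rho_1,\rho_2)$:

$$\ell=\sigma_\ell^2\,a^TV^{-1}x,\qquad \sigma_\ell^{-2}=a^TV^{-1}a,\qquad \rho=x-\ell a,\qquad \chi^2=\rho^TV^{-1}\rho .$$

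The residual lies in a three-dimensional space. One dimension describes the distance between the two tracks, and two describe the pointing to the primary vertex. The definitions of $\ell$ and $\rho$ are unchanged under $V\to\lambda^2V$.

A selection is a function $A(\ell,\rho,\omega)\in[0,1]$, for example one bin of a classifier. We require only that it vanish for $\ell<0$ and be even in $\rho$. In the upgraded detector we use

$$A'(\ell,\rho,\omega)=A(\ell,\rho/\lambda,\omega).\tag{2}$$

The vertex and pointing requirements therefore tighten with the resolution. The flight-length requirement stays fixed in length, rather than in significance.

### 3.2 Efficiency of the rescaled selection

**i) signal**

For the signal, $\rho$ and $\ell$ are independent at fixed $\omega$. The distribution of $\rho/\lambda$ in the new detector equals that of $\rho$ in the old one. The density of $\ell$ is

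$$p_\lambda(\ell)=\frac1{\ell_0}\exp\Big(-\frac\ell{\ell_0}+\frac{\lambda^2\sigma_\ell^2}{2\ell_0^2}\Big)\,\Phi\Big(\frac{\ell}{\lambda\sigma_\ell}-\frac{\lambda\sigma_\ell}{\ell_0}\Big),$$

where $\Phi$ is the normal distribution function. For $\ell\ge0$ the last factor grows as $\lambda$ decreases. At each $\omega$ the signal yields therefore satisfy

$$N_S'\ge e^{-\delta\sigma_\ell^2/2\ell_0^2}\,N_S .\tag{3}$$

The loss is below 0.5% for $\sigma_\ell\le0.1\,\ell_0$, and we neglect it below.

**ii) combinatorial background**

For each candidate define

$$b_i=\max\big(0,\ \ell|a_i|-\lambda|\rho_i|\big),\qquad n_i=\mathrm{tr}\,V_{ii}+|\rho_i|^2,\qquad D_i=\frac{2b_i^2}{2+\alpha}-g(g-1)n_i ,$$

and

$$\Delta_0=4\ln\frac1\lambda+\frac{\delta\chi^2}2,\qquad \Delta_1=\frac{\delta}{8\sigma_-^2}\sum_{i=1}^2\frac{(n_i+2\alpha\sigma_-^2)^2}{D_i}.\tag{4}$$

Set $\Delta=\min(\Delta_0,\Delta_1)$ if $D_1,D_2>0$, and $\Delta=\Delta_0$ otherwise.

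**Cube law.** *For every background of the form (1) and every selection as in Section 3.1, the background yields satisfy*

$$N_C'\le\lambda^3\,\langle e^{\Delta}\rangle\,N_C ,\tag{5}$$

*where the average is over the background accepted by $A$ in the reference detector.*

*Proof.* Since $\Delta$ does not depend on $m$ or $T$, it suffices to treat one value of $\omega$ and one Gaussian component, and then integrate.

Let $G_v$ be the Gaussian density with mean $m$ and covariance $T+vV$. Put $K_v=(T+vV)^{-1}$ and

$$\bar G_v(\ell,\rho)=\tfrac12\big[G_v(\ell a+\rho)+G_v(\ell a-\rho)\big].$$

We use the evenness of $A$ and rescale the three components of $\rho$. Up to a common Jacobian,

$$N_C=\int A\,\bar G_1(\ell,\rho)\,d\ell\,d^3\rho,\qquad N_C'=\lambda^3\int A\,\bar G_{\lambda^2}(\ell,\lambda\rho)\,d\ell\,d^3\rho .$$

As $\Delta$ is also even, it is enough to show

$$\bar G_{\lambda^2}(\ell,\lambda\rho)\le e^\Delta\,\bar G_1(\ell,\rho).\tag{6}$$

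*Change of argument.* We have

$$\bar G_1(\ell,\rho)=G_1(\ell a)\,e^{-\rho^TK_1\rho/2}\cosh\big(\rho^TK_1(\ell a-m)\big).$$

Because $\cosh\lambda t\le\cosh t$, it follows that

$$\bar G_1(\ell,\lambda\rho)\le e^{\delta\rho^TK_1\rho/2}\,\bar G_1(\ell,\rho).\tag{7}$$

*Change of resolution.* Differentiating $\ln G_v$ in $v$ and integrating back gives

$$\ln\frac{G_{\lambda^2}(x)}{G_1(x)}=\frac12\int_{\lambda^2}^1\big[\mathrm{tr}(K_vV)-Q_v\big]\,dv,\qquad Q_v=(x-m)^TK_vVK_v(x-m).\tag{8}$$

Now $Q_v\ge0$, $\mathrm{tr}(K_vV)\le4/v$ and $\rho^TK_1\rho\le\chi^2$. Equations (7) and (8) therefore prove (6) with $\Delta_0$.

For $\Delta_1$, note that $K_1\le K_v$ for $v\le1$. By (7) and (8) it suffices to prove

$$F\equiv\mathrm{tr}(K_vV)+\rho^TK_v\rho-Q_v\le\frac{2\Delta_1}{\delta}\tag{9}$$

at both points $x=\ell a\pm\lambda\rho$, for all $v\in[\lambda^2,1]$. Put

$$w_i=\tau_i^2+v\sigma_-^2,\qquad W_i=\tau_i^2+v\sigma_-\sigma_+ .$$

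*Positive terms of $F$.* From $V\ge\sigma_-^2$ we get $K_v\le\mathrm{diag}(1/w_i)$, with each entry repeated twice. The first two terms of $F$ thus sum to at most $\sum_in_i/w_i$. Moreover $W_i-w_i\le(g-1)\sigma_-^2$ and $W_i\le gw_i$, so

$$\frac1{w_i}=\frac1{W_i}+\frac{W_i-w_i}{w_iW_i}\le\frac1{W_i}+\frac{g(g-1)\sigma_-^2}{W_i^2}.$$

*Negative term of $F$.* The inverse of $K_vVK_v$ satisfies

$$TV^{-1}T+2vT+v^2V\le\mathrm{diag}\Big(\frac{\tau_i^4}{\sigma_-^2}+2v\tau_i^2+v^2\sigma_+^2\Big)\le\mathrm{diag}\Big(\frac{W_i^2}{\sigma_-^2}\Big).$$

Hence $Q_v\ge\sigma_-^2\sum_i|x_i-m_i|^2/W_i^2$. We also have $b_i\le|x_i|\le|x_i-m_i|+\alpha\tau_i$. The Cauchy–Schwarz inequality and $\tau_i^2\le W_i$ then give

$$b_i^2\le\Big(1+\frac\alpha2\Big)\big(|x_i-m_i|^2+2\alpha W_i\big).$$

Combining these estimates,

$$F\le\sum_i\Big[\frac{n_i+2\alpha\sigma_-^2}{W_i}-\frac{\sigma_-^2D_i}{W_i^2}\Big]\le\sum_i\frac{(n_i+2\alpha\sigma_-^2)^2}{4\sigma_-^2D_i}.$$

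The last step maximises a quadratic in $1/W_i$, which removes the unknown widths $\tau_i$. This proves (9). ∎

**iii) size of the correction**

The correction $\Delta_1$ falls as the inverse square of the muon impact parameters. As an example take $\lambda=0.6$, $\sigma_-=20$ µm, $\sigma_+=40$ µm and $n_i=3500$ µm². The values of $e^{\Delta_1}$ are:

| $b_1=b_2$ | 200 µm | 300 µm | 450 µm |
|---|---|---|---|
| $\alpha=0$ | 1.16 | 1.06 | 1.03 |
| $\alpha=1$ | 1.46 | 1.15 | 1.06 |

Signal impact parameters are of order $c\tau_B\approx450$ µm. The bound is weak for candidates with a nearly prompt muon. For a given $\alpha$, the average in (5) can be evaluated on existing sideband candidates, but we do not have those data.

The power three cannot be improved. For a flat background $N_C'=\lambda^3N_C$ exactly, and the map (2) is one-to-one. The best attainable background at a given efficiency therefore scales in the same way, apart from the negligible change in $p_\lambda$.

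### 3.3 Reference yields and mass window

Our reference is the CMS sample of 2017–2018, with $L_0=103.3$ fb$^{-1}$ [3]. Its four categories are:

- H and L, with classifier output above 0.99 and between 0.90 and 0.99;
- each split into regions 0 and 1, where the more forward muon has $|\eta|<0.7$ and $0.7<|\eta|<1.4$.

The fit gives 9.6 $B^0$ events at a branching ratio of $0.37\times10^{-10}$, and 236.3 $B_s^0$ events. The Standard Model $B^0$ yield is therefore 0.113 times the fitted $B^0_s$ yield.

We take the Phase-2 mass resolutions $\sigma_m=26$ and 37 MeV in the two regions [6]. The windows in $m_{\mu\mu}-M_{B^0}$ are $[-45,35]$ and $[-55,25]$ MeV. The components are modelled as follows.

- **$B^0$ and $B^0_s$.** Radiation lowers the mass by an amount with distribution function $P(E)=(2E/M)^{0.032}$ [11]. The probability of falling in a window $[m_-,m_+]$ is
$$\int\Big[\Phi\Big(\frac{m_+-M+E}{\sigma_m}\Big)-\Phi\Big(\frac{m_--M+E}{\sigma_m}\Big)\Big]dP(E).$$
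In the two regions this is 0.764 and 0.609 for the $B^0$, and 0.049 and 0.067 for the $B_s^0$.
- **Misidentified two-body decays.** These are given the $B^0$ line shape, a pessimistic choice.
- **Semileptonic decays.** We use the soft-neutrino spectrum $(5.345\text{ GeV}-m_{\mu\mu})^2$ above 4.9 GeV. This assigns the high endpoint of $B_s^0\to K\mu\nu$ to all modes. After smearing, 1.8% and 2.5% lie above the lower window edges.
- **Combinatorial background.** This is taken flat in mass, so 8% lies in the window.

**Table 1.** Yields for 103.3 fb$^{-1}$. The first four numerical columns are the CMS values for 4.9–5.9 GeV. The last three are the calculated window yields: $B^0$ signal $s$, single-$B$ background $f$ (including $B_s^0\to\mu\mu$), and combinatorial background $c$ before rescaling.

| Category | $B_s^0$ | two-body | semileptonic | combinatorial | $s$ | $f$ | $c$ |
|---|---|---|---|---|---|---|---|
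| H0 | 58.0 | 2.1 | 68.0 | 116.2 | 5.01 | 5.66 | 9.30 |
| H1 | 83.9 | 3.9 | 94.9 | 240.6 | 5.77 | 10.37 | 19.25 |
| L0 | 38.5 | 1.9 | 78.9 | 1573.9 | 3.32 | 4.76 | 125.9 |
| L1 | 55.9 | 2.9 | 124.0 | 3653.0 | 3.85 | 8.62 | 292.2 |

### 3.4 Combination of the mass and vertex selections

The rescaled selection multiplies $c$ by at most

$$R=\kappa\lambda^3 ,$$

where $\kappa$ is $\langle e^\Delta\rangle$ times any increase caused by pile-up. We take no credit for a reduction of $f$.

The combinatorial level is measured in the sideband 5.5–5.9 GeV. This is five times wider than the window, so the combinatorial variance is multiplied by 1.2. For a known background $b$, the quantity $s^2/(b+s/3)$ is a lower bound on the asymptotic squared significance $2[(s+b)\ln(1+s/b)-s]$ of [12]. We therefore define

$$I(R)=\sum_{\rm categories}\frac{s^2}{f+1.2Rc+s/3}.\tag{10}$$

Weighted by the terms of (10), the ratios to the signal are about 0.74 for the $B_s^0$ tail, 0.37 for two-body decays and 0.35 for semileptonic decays. They change little with $R$.

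We assume systematic errors of 5%, 10% and 10% on these three components, correlated between categories. They add 0.004 to the variance of the signal strength. The statistical error on the $B_s^0$ yield, about 11% at $L_0$ [3], adds $0.007\,L_0/L$. Adding in quadrature, the expected significance $Z$ is given by

$$Z^{-2}=\Big(\frac1{I(R)}+0.007\Big)\frac{L_0}{L}+0.004 .\tag{11}$$

The gain is not specific to counting. In a large sample, a likelihood estimate of the signal strength is a weighted event count. Its statistical variance is a sum of terms, each proportional to the yield of one component.

Let $\varphi$ be the combinatorial share of that variance. The same weights remain unbiased after the rescaling, since the combinatorial yields are free parameters of the fit. With unchanged mass shapes, the optimal fit thus has

$$\mathrm{Var}'\le\big[1-\varphi(1-R)\big]\,\mathrm{Var}.\tag{12}$$

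With a Standard Model signal present, Table 1 gives $\varphi\approx0.57$.

### 3.5 Comparison with the 2017 pixel upgrade

The CMS yields [3] span one earlier change of pixel detector. Per fb$^{-1}$, the $B_s^0$ and combinatorial yields are:

| Period | output $>0.99$ | output $>0.90$ |
|---|---|---|
| 2016 | 0.84 and 0.80 | 1.62 and 22.9 |
| 2017–2018 | 1.37 and 3.45 | 2.29 and 54.1 |

A power-law interpolation of the second row to a signal yield of 1.62 gives a background of 8.5. The background at equal signal thus fell by a factor 2.7, which the cube law would attribute to $\lambda\approx0.72$. Trigger and tracking efficiencies changed too, so this does not measure $\lambda$. It does show a reduction of the size considered here, achieved while the mean pile-up rose from 23 to 32.

## 4 Conclusion

Table 2 collects the results of (10) and (11). The last column uses the full variance, with $s$ in place of $s/3$ in (10).

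**Table 2.** Expected sensitivity to Standard Model $B^0\to\mu\mu$.

| $R$ | Examples of $(\lambda,\kappa)$ | $I(R)$ | $L$ for $5\sigma$ (fb$^{-1}$) | $Z$ at 3000 fb$^{-1}$ | Statistical error at 3000 fb$^{-1}$ |
|---|---|---|---|---|---|
| 1 | no vertex gain | 2.41 | 1210 | 7.3 | 12.9% |
| 0.5 | (0.75, 1.2), (0.6, 2.3) | 3.56 | 830 | 8.5 | 10.9% |
| 0.25 | (0.6, 1.16), (0.5, 2) | 4.73 | 630 | 9.3 | 9.7% |
| 0.15 | (0.5, 1.2) | 5.52 | 540 | 9.8 | 9.1% |

The first row includes the Phase-2 mass resolution only, and it lies in the middle of the CMS range of $6.3$–$8.3\sigma$ [6]. At the benchmark $R=0.25$, the rescaled selection reduces the luminosity needed for observation by a factor 1.9. For $\lambda=0.6$, some gain remains for any $\kappa<4.6$.

Our counting analysis is cruder than a full fit, so ratios between rows are more reliable than absolute values. Equation (12) carries the gain over to any fit that omits the vertex improvement. With $\varphi=0.57$ and $R=0.25$, the statistical error is multiplied by at most 0.76. The projected $0.12\times10^{-10}$ of [7] would become about $0.09\times10^{-10}$, to the extent that it is statistical and has this background share.

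Equations (3) and (5) are proved within the model of Section 2. Table 2 is a conditional projection, and three points remain to be established by the experiment:

- The values of $\lambda$ and $\kappa$ are assumed. They require the full Phase-2 covariance, the sideband average in (5) and a pile-up study.
- The CMS classifier is treated as even in $\rho$. This is approximate, because it uses a flight length from a fit without the pointing constraint, which differs from $\ell$ by a term of order $\sigma_\ell$.
- Non-Gaussian resolution tails and signal losses from pile-up are omitted in every row.
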